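\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Hess}{Hess_{\mathbb{O}}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[The homogeneous octonionic Monge-Amp\`ere equation]{A short proof of the $C^{1,1}$ regularity for the homogeneous octonionic Monge-Amp\`ere equation on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; Secondary 32U15.}
\keywords{octonionic plurisubharmonic functions; Dirichlet problem; Perron-Bremermann function; comparison principle; quasicontinuity}

\begin{abstract}
W.~Wang proved that on the unit ball of $\Oc^2$ the Perron-Bremermann function with $C^2$ boundary data is locally $C^{1,1}$, and is the only solution of the Dirichlet problem for the homogeneous octonionic Monge-Amp\`ere equation. We give a short proof. The value of this function at a point $a$ is written as one fixed concave functional of boundary data which depend on $a$ in a $C^2$ way. The second order estimate then takes one line. Non-associativity is handled by explicit automorphisms of the ball that are smooth up to the boundary. We also give short proofs of the comparison principle and of quasicontinuity.
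\end{abstract}
\maketitle

\section{Introduction}

Plurisubharmonic functions on the octonionic plane and their Monge-Amp\`ere measures go back to Alesker \cite{A}, and a Calabi-Yau theorem for this operator is due to Alesker-Gordon \cite{AG}. Wang \cite{W} carried the basic results of Bedford-Taylor \cite{BT76,BT82} over to this setting. More recently, Ma-Wu-Zhu \cite{MWZ} solved the smooth nondegenerate Dirichlet problem and studied Green functions, and Pidaparthy-Rubinstein \cite{PR} obtained estimates for nondegenerate $\mathrm{Spin}(9)$-invariant equations with $C^4$ data. For degenerate equations with $C^{1,1}$ data there are probabilistic interior estimates of Zhou \cite{Z}, but they assume invariance under the full orthogonal group, which the octonionic operator lacks. Our aim is to simplify the proof of Wang's theorem on the Dirichlet problem, Theorem \ref{thm:Dirichlet} below. The two other main results of \cite{W} are reproved as well.

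Let $e_0=1,e_1,\dots,e_7$ be the standard basis of the octonions $\Oc$. Write $x=(x_1,x_2)\in\Oc^2=\mathbb R^{16}$ with $x_\alpha=\sum_i x_{\alpha i}e_i$, and let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product. An upper semicontinuous function with values in $[-\infty,\infty)$ is {\it octonionic plurisubharmonic} ($OPSH$) if it is subharmonic on every affine octonionic line. The {\it octonionic Hessian} of a real function $u$ is the Hermitian matrix
\[
\Hess(u)=\Big(\sum_{i,j=0}^7 e_i\bar e_j\,\frac{\partial^2u}{\partial x_{\alpha i}\partial x_{\beta j}}\Big)_{\alpha,\beta=1,2}.
\]
The determinant $\det A=A_{11}A_{22}-|A_{12}|^2$ of Hermitian matrices has the polarization
\[
\det(A,B)=\tfrac12(A_{11}B_{22}+A_{22}B_{11})-\langle A_{12},B_{12}\rangle .
\]
For smooth $u,v$ we put $D(u,v):=\det(\Hess(u),\Hess(v))$. For continuous functions, the equation is given a meaning by the following theorem.

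\medskip
{\bf Theorem A} (Alesker \cite{A}). {\it To each continuous $OPSH$ function $u$ on an open set one can assign a nonnegative Radon measure $\MA(u)$, equal to $\det(\Hess(u))\,dV$ when $u\in C^2$, in such a way that $\MA(u_n)\to\MA(u)$ weakly whenever $u_n\to u$ locally uniformly.}
\medskip

Uniqueness of solutions rests on the comparison principle.

\begin{thm}[\cite{W}]\label{thm:compare}
If $u,v$ are continuous $OPSH$ functions on a domain $\Omega$ and $\{u<v\}\Subset\Omega$, then
\[
\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u).
\]
\end{thm}

Let $B^2$ be the unit ball of $\Oc^2$. For $\varphi\in C(\partial B^2)$, let $\mathscr B(\varphi)$ consist of all $v\in OPSH(B^2)$ with $\limsup_{y\to x}v(y)\le\varphi(x)$ at each $x\in\partial B^2$. The {\it Perron-Bremermann function} is $\Psi_\varphi:=\sup\{v;\ v\in\mathscr B(\varphi)\}$, extended by $\varphi$ on $\partial B^2$. The main theorem is the following.

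\begin{thm}[\cite{W}]\label{thm:Dirichlet}
If $\varphi\in C^2(\partial B^2)$, then $\Psi_\varphi\in C^{1,1}_{loc}(B^2)$, and $\Psi_\varphi$ is the one and only function $u$ satisfying
\begin{equation}\label{eq:Dirichlet}
u\in OPSH(B^2)\cap C(\overline{B^2}),\qquad \MA(u)=0\ \text{ on }B^2,\qquad u=\varphi\ \text{ on }\partial B^2 .
\end{equation}
\end{thm}

The use of automorphisms of the ball is the idea of Bedford-Taylor \cite{BT76}. Wang discovered that in the octonionic case they must be accompanied by a weight coming from the Kelvin transform. We keep both ideas and change two things.

First, the automorphisms in \cite{W} are built from the Cayley transform and translations of the Siegel domain. The resulting formulae are singular at a boundary point, and an appendix is needed to control them. We use instead the single formula \eqref{eq:T}, which is visibly smooth on the closed ball.

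Second, we apply the transformation law only at the center of the ball, where our weight equals $1$. This gives an identity
\begin{equation}\label{eq:center}
\Psi_\varphi(a)=\Psi_{\varphi_a}(0),
\end{equation}
with explicit boundary data $\varphi_a$ depending on $a\in B^2$ in a $C^2$ way. Since $f\mapsto\Psi_f(0)$ is concave and Lipschitz, $\Psi_\varphi$ is continuous and locally semiconcave. (This is a form of the familiar fact that an infimum of uniformly $C^2$ functions is semiconcave \cite{CS}.) No weight remains to be removed from the estimate, so the global Lipschitz bound of \cite{W} is not needed. We also do without Harvey-Lawson's existence theorem, Riesz transforms, and the Lusin type theorem of \cite{BT76}, all of which are used in \cite{W}. In place of the last one we use a Taylor polynomial, as in Demailly's account \cite{De} of the complex case.

There are two natural capacities of an open set $U\subset\Omega$. The one modelled on \cite{BT82} is
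\[
\capa(U):=\sup\Big\{\int_U\MA(w);\ w\in OPSH(\Omega)\cap C(\Omega),\ -1\le w\le0\Big\}.
\]
The one in \cite{W} is $C(U):=\sup\{C(K);\ K\subset U\text{ compact}\}$. Here $C(K)$ is the infimum of $\int_\Omega\MA(w)$ over all continuous $OPSH$ functions $w$ with $w\le-1$ on $K$ and $\liminf_{x\to\partial\Omega}w(x)\ge0$. The properties of $C$ are developed in \cite{W} for {\it hyperconvex} $\Omega$, and we consider $C$ only in that case. Hyperconvexity means that there is a continuous $OPSH$ function $\varrho<0$ on $\Omega$ with $\{\varrho<-\varepsilon\}\Subset\Omega$ for all $\varepsilon>0$.

\begin{thm}[cf. \cite{W}]\label{thm:quasi}
Let $u$ be a locally bounded $OPSH$ function on a domain $\Omega$, and let $\varepsilon>0$. Then $u|_{\Omega\setminus U}$ is continuous for some open $U\subset\Omega$ with $\capa(U)<\varepsilon$. If $\Omega$ is hyperconvex, then also $C(U)<\varepsilon$.
\end{thm}

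The only integration by parts we need is the following identity of Alesker-Gordon \cite{AG}. It has no boundary terms, and we include a brief proof.

\begin{lem}\label{lem:parts}
If $f,g,h\in C^\infty(\Omega)$ and one of them has compact support, then $\int fD(g,h)\,dV=\int gD(f,h)\,dV$.
\end{lem}

Section 2 collects elementary facts. Lemma \ref{lem:parts} and Theorem \ref{thm:compare} are proved in Section 3, and Theorem \ref{thm:Dirichlet} in Section 4. Section 5 contains the proof of Theorem \ref{thm:quasi} and is not needed for the main theorem. No result of \cite{W} is used.

\section{Octonionic linear algebra and $OPSH$ functions}

We recall (see \cite{A,Baez}) that $|ab|=|a||b|$ and $\langle ab,c\rangle=\langle a,c\bar b\rangle$ in $\Oc$, and that any two octonions together with $1$ generate an associative subalgebra, closed under conjugation. The last fact gives the first identity below, and polarizing it gives the second:
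\begin{equation}\label{eq:alt}
(a\bar b)b=|b|^2a,\qquad (a\bar b)c+(a\bar c)b=2\langle b,c\rangle a .
\end{equation}

The {\it affine octonionic lines} are the translates of $\{(t,mt);\ t\in\Oc\}$, $m\in\Oc$, and of $\{(0,t);\ t\in\Oc\}$. For $m\ne0$ the inverse of $t\mapsto mt$ is $t\mapsto m^{-1}t$. So this family is invariant under $\sigma(x_1,x_2):=(x_2,x_1)$, and it consists of the sets
\begin{equation}\label{eq:lines}
\{(p+mt,t);\ t\in\Oc\}\qquad\text{and}\qquad\{(t,p);\ t\in\Oc\},\qquad p,m\in\Oc .
\end{equation}
These parametrizations are Euclidean similarities, so subharmonicity may be tested in the variable $t\in\mathbb R^8$.

Write $A\ge0$ if $A_{11},A_{22},\det A\ge0$. For $A,B\ge0$ we have
\begin{equation}\label{eq:positive}
\det(A,B)\ge\sqrt{A_{11}A_{22}B_{11}B_{22}}-|A_{12}||B_{12}|\ge0 .
\end{equation}
For $\xi\in\Oc^2$, the matrix $Q(\xi):=(\xi_\alpha\bar\xi_\beta)$ satisfies $Q(\xi)\ge0$ and $\det Q(\xi)=0$.

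If $u\in C^2$ and $H=\Hess(u)$, the Laplacians of $u$ in $t$ along the lines \eqref{eq:lines} are $|m|^2H_{11}+2\langle m,H_{12}\rangle+H_{22}$ and $H_{11}$ respectively. Hence $u$ is $OPSH$ exactly when $H\ge0$. Note that $\Hess(|x|^2)=16I$.

Every $OPSH$ function is subharmonic on $\mathbb R^{16}$ \cite{A}. Its standard radial mollifications $u_\delta$ are therefore smooth $OPSH$ functions decreasing to $u$ as $\delta\downarrow0$. The following facts are inherited from subharmonic functions, line by line. Affine functions are $OPSH$. Sums, positive multiples and maxima of $OPSH$ functions are $OPSH$, and so is any supremum of them which is finite and continuous. If $u\in OPSH(\Omega)$, $G\Subset\Omega$ is open, $v\in OPSH(G)$ and $\limsup v\le u$ on $\partial G$, then replacing $u$ by $\max\{u,v\}$ on $G$ gives an $OPSH$ function. We call this {\it gluing}.

\section{Integration by parts and the comparison principle}

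\begin{proof}[Proof of Lemma \ref{lem:parts}]
After multiplying by a cutoff function, we may assume $f,g,h\in C_c^\infty(\mathbb R^{16})$. The bilinear operator $D$ has the symbol $\theta(\xi,\eta):=\det(Q(\xi),Q(\eta))$, so
\[
\int fD(g,h)\,dV=\mathrm{const}\iint\hat f(-\xi-\eta)\,\hat g(\xi)\,\hat h(\eta)\,\theta(\xi,\eta)\,d\xi\,d\eta .
\]
By \eqref{eq:positive}, $\theta(\cdot,\eta)$ is a nonnegative quadratic form. It vanishes at $\eta$, so $\eta$ lies in its kernel and $\theta(-\xi-\eta,\eta)=\theta(\xi,\eta)$. The substitution $\xi\mapsto-\xi-\eta$ now exchanges $f$ and $g$.
\end{proof}

\begin{cor}\label{cor:mass}
Let $u,v\in OPSH(\Omega)\cap C(\Omega)$, and let $\chi\in C^\infty_c(\Omega)$ equal $1$ near $\supp(v-u)$. Then $\int\chi\MA(u)=\int\chi\MA(v)$.
\end{cor}

\begin{proof}
By mollification and Theorem A, we may assume that $u,v$ are smooth. The difference of the two sides is then $\int\chi D(v-u,u+v)=\int(v-u)D(\chi,u+v)=0$.
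\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We use the maximum construction of \cite{BT82}. Let $G=\{u<v\}$, $\varepsilon>0$ and $w=\max\{u,v-\varepsilon\}$. Then $w=u$ outside the compact set $\{u\le v-\varepsilon\}\subset G$. Choose $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ near this set. Since $w=v-\varepsilon$ on the open set $\{u<v-\varepsilon\}$, Corollary \ref{cor:mass} gives
\[
\int_{\{u<v-\varepsilon\}}\MA(v)\le\int\chi\MA(w)=\int\chi\MA(u)\le\int_G\MA(u).
\]
Let $\varepsilon\downarrow0$.
\end{proof}

\section{The Dirichlet problem on the unit ball}

\subsection{Weighted automorphisms}
For $c\in\Oc$ with $|c|<1$, put $\lambda:=\sqrt{1-|c|^2}$ and $\mu_c(t):=(t+c)(1+\bar ct)^{-1}$. For $x\in\overline{B^2}$, define
\begin{equation}\label{eq:T}
T_c(x):=\left(\lambda\,\frac{x_1+(x_1\bar x_2)c}{|1+\bar cx_2|^2},\ \mu_c(x_2)\right),\qquad
(T_c^*v)(x):=\frac{v(T_c(x))}{|1+\bar cx_2|^{6}} .
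\end{equation}
If $x_1,x_2,c$ are complex, the first component is $\lambda x_1/(1+\bar cx_2)$, and $T_c$ is a classical automorphism of the complex ball. Since $|1+\bar cx_2|\ge1-|c|$, both $T_c(x)$ and the weight are smooth in $(c,x)$ for $|c|<1$, $|x|\le1$. Also
\begin{equation}\label{eq:axis}
(T_c^*v)(x_1,0)=v(\lambda x_1,c).
\end{equation}

\begin{prop}\label{prop:T}
(1) $T_c$ maps $B^2$ onto $B^2$ and $\partial B^2$ onto $\partial B^2$, with inverse $T_{-c}$. Moreover $T_c^*T_{-c}^*v=\lambda^{-12}v$.

(2) If $v\in OPSH(B^2)$, then $T_c^*v\in OPSH(B^2)$.
\end{prop}

\begin{proof}
For $|t|\le1$ write $\mu=\mu_c(t)$ and $N=|1+\bar ct|^2=1+2\langle c,t\rangle+|c|^2|t|^2$. Computing in the associative algebra generated by $c$ and $t$, we get
\begin{equation}\label{eq:mu}
\mu-c=\lambda^2t(1+\bar ct)^{-1}=\frac{\lambda^2(t+|t|^2c)}{N},\qquad 1-\bar c\mu=\lambda^2(1+\bar ct)^{-1}.
\end{equation}
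In particular $\mu_{-c}(\mu)=t$. The one place where non-associativity matters is the identity
\begin{equation}\label{eq:key}
x_1+(x_1\bar t)c=Np+(m-p\bar c)(t+|t|^2c)\qquad\text{for } x_1=p+mt .
\end{equation}
Both sides are linear in $(p,m)$. For $p=0$ the identity follows from $(mt)\bar t=|t|^2m$. For $m=0$ the right side is $p+2\langle c,t\rangle p-(p\bar c)t$, which equals $p+(p\bar t)c$ by \eqref{eq:alt}.

By \eqref{eq:mu} and \eqref{eq:key}, the first component of $T_c(p+mt,t)$ is $\lambda p+\lambda^{-1}(m-p\bar c)(\mu-c)$. Thus
\begin{equation}\label{eq:line-image}
T_c(p+mt,t)=(p'+m'\mu,\ \mu),\qquad p'=\frac{p-mc}{\lambda},\quad m'=\frac{m-p\bar c}{\lambda}.
\end{equation}
Taking $p=0$ and $m=x_1t^{-1}$ in \eqref{eq:key}, we also get
\begin{equation}\label{eq:similar}
|x_1+(x_1\bar t)c|=\sqrt N\,|x_1| ;
\end{equation}
for $t=0$ this is trivial.

(1) By \eqref{eq:similar} and $N-|t+c|^2=\lambda^2(1-|t|^2)$,
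\[
1-|T_c(x)|^2=\frac{\lambda^2(1-|x|^2)}{|1+\bar cx_2|^2}.
\]
So $T_c$ preserves the ball and the sphere. By \eqref{eq:alt}, $p'+m'c=\lambda p$ and $m'+p'\bar c=\lambda m$. Applying \eqref{eq:line-image} twice therefore gives $T_{-c}\circ T_c=\mathrm{id}$, and we may replace $c$ by $-c$. The formula for $T_c^*T_{-c}^*$ follows from the second identity in \eqref{eq:mu}.

(2) We may assume $c\ne0$. On a line $\{x_2=t\}$ the weight is constant, and by \eqref{eq:similar} $T_c$ is a similarity into the line $\{x_2=\mu\}$. So $T_c^*v$ is subharmonic there.

On a line $\{(p+mt,t)\}$ use the coordinate $s=1+\bar ct$. By \eqref{eq:mu}, $\mu=\bar c^{\,-1}(1-\lambda^2s^{-1})$. Both $t\mapsto s$ and $s^{-1}\mapsto\mu$ are similarities of $\mathbb R^8$. Hence, by \eqref{eq:line-image},
\[
(T_c^*v)(p+mt,t)=|s|^{-6}g(s^{-1})
\]
with $g$ subharmonic. As $s^{-1}=\bar s/|s|^2$, this is, up to a reflection, the Kelvin transform $|s|^{-6}g(s/|s|^2)$ in $\mathbb R^8$. The Kelvin transform preserves subharmonicity \cite{ArG}.
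\end{proof}

By Proposition \ref{prop:T}, $T_c^*$ is an order preserving bijection of $\mathscr B(\varphi)$ onto $\mathscr B(T_c^*\varphi)$. Hence $T_c^*\Psi_\varphi=\Psi_{T_c^*\varphi}$. The same holds for $\sigma^*v:=v\circ\sigma$. Given $a\in B^2$, set
\begin{equation}\label{eq:phi-a}
\varphi_a:=T_b^*\sigma^*T_c^*\varphi,\qquad\text{where}\quad c=a_2,\quad b=\frac{a_1}{\sqrt{1-|a_2|^2}} .
\end{equation}
Note that $|b|<1$. Using \eqref{eq:axis} twice, we obtain
\[
\Psi_{\varphi_a}(0)=(T_b^*\sigma^*T_c^*\Psi_\varphi)(0)=(\sigma^*T_c^*\Psi_\varphi)(0,b)=(T_c^*\Psi_\varphi)(b,0)=\Psi_\varphi(a).
\]
This is \eqref{eq:center}. By \eqref{eq:T} and \eqref{eq:phi-a}, if $\varphi$ is continuous (resp. $C^2$), then $(a,x)\mapsto\varphi_a(x)$ is continuous (resp. $C^2$) on $B^2\times\partial B^2$.

\subsection{Regularity and the equation}
The maximum principle gives $\min f\le\Psi_f\le\max f$. Directly from the definition, $\Psi_f$ is increasing in $f$, and
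\begin{equation}\label{eq:concave}
\Psi_f+\Psi_g\le\Psi_{f+g},\qquad\Psi_{\tau f+k}=\tau\Psi_f+k\qquad(\tau>0,\ k\in\mathbb R).
\end{equation}
In particular,
\begin{equation}\label{eq:Lip}
|\Psi_f-\Psi_g|\le\max_{\partial B^2}|f-g| .
\end{equation}

\begin{lem}\label{lem:cont}
If $\varphi\in C(\partial B^2)$, then $\Psi_\varphi\in OPSH(B^2)\cap C(\overline{B^2})$.
\end{lem}

\begin{proof}
By \eqref{eq:center} and \eqref{eq:Lip}, $\Psi_\varphi$ is continuous in $B^2$. Hence it is $OPSH$. Given $y\in\partial B^2$ and $\varepsilon>0$, choose $M$ so large that the affine function $\ell(x)=\varepsilon+M(1-\langle x,y\rangle)$ satisfies $|\varphi-\varphi(y)|\le\ell$ on $\partial B^2$. Then $\varphi(y)-\ell\in\mathscr B(\varphi)$, while every member of $\mathscr B(\varphi)$ is at most $\varphi(y)+\ell$ by the maximum principle. So $|\Psi_\varphi-\varphi(y)|\le\ell$ in $B^2$. Since $\ell(y)=\varepsilon$, this gives continuity at $y$.
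\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dirichlet}]
Let $u=\Psi_\varphi$. The first and last conditions in \eqref{eq:Dirichlet} hold by Lemma \ref{lem:cont}.

{\it Regularity.} Fix $r<1$. As $\varphi_a(x)$ is $C^2$ in $(a,x)$, there is a constant $C_r$ such that $\varphi_{a+h}+\varphi_{a-h}\le2\varphi_a+C_r|h|^2$ on $\partial B^2$ whenever $|a\pm h|\le r$. By \eqref{eq:center} and \eqref{eq:concave},
\[
u(a+h)+u(a-h)\le\Psi_{\varphi_{a+h}+\varphi_{a-h}}(0)\le\Psi_{2\varphi_a+C_r|h|^2}(0)=2u(a)+C_r|h|^2 .
\]
The mollifications $u_\delta$ inherit this inequality on $\{|x|<r-\delta\}$. So the eigenvalues of the real Hessian of $u_\delta$ are at most $C_r$ there. Their sum $\Delta u_\delta$ is nonnegative, so they are also at least $-15C_r$. Letting $\delta\to0$ gives $u\in C^{1,1}_{loc}(B^2)$.

{\it The equation.} The second derivatives of $u_\delta$ converge to those of $u$ almost everywhere and locally boundedly. Hence $\Hess(u)\ge0$ a.e., and $\MA(u)=\det(\Hess(u))\,dV$ by Theorem A. By Rademacher's theorem, $\nabla u$ is differentiable at almost every $x_0$. At such a point $u=P+o(|x-x_0|^2)$, where $P$ is the second order Taylor polynomial.

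Suppose that $\Hess(P)\ge0$ and $\det(\Hess(P))>0$. Then, for a fixed small $\varepsilon>0$,
\[
q:=P-2\varepsilon|x-x_0|^2+\varepsilon\rho^2
\]
is $OPSH$. For small $\rho>0$ we have $q<u$ on $\partial B(x_0,\rho)$, whereas $q(x_0)>u(x_0)$. Gluing $q$ to $u$ on $B(x_0,\rho)$ produces a member of $\mathscr B(\varphi)$ that exceeds $u$ at $x_0$, which is impossible. Thus $\MA(u)=0$.

{\it Uniqueness.} Any solution $v$ of \eqref{eq:Dirichlet} lies in $\mathscr B(\varphi)$, so $v\le u$. Suppose that $v\ne u$, and put $w=u+\varepsilon(|x|^2-2)$. For small $\varepsilon>0$, the open set $G=\{v<w\}$ is nonempty and relatively compact in $B^2$. By \eqref{eq:positive} and mollification, $\MA(w)\ge(16\varepsilon)^2dV$. Theorem \ref{thm:compare} now gives $0<\int_G\MA(w)\le\int_G\MA(v)=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:continuous}
$\MA(\Psi_\varphi)=0$ for every $\varphi\in C(\partial B^2)$.
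\end{cor}

\begin{proof}
Approximate $\varphi$ uniformly by $C^2$ functions, and use \eqref{eq:Lip} and Theorem A.
\end{proof}

By translation and real dilation, these results hold on every ball.

\section{Quasicontinuity and octonionic capacity}

We follow the scheme of \cite{BT82}. The main estimate combines B\l ocki's inequality \cite{Bl} with the usual monotonicity of the Monge-Amp\`ere energy, both known from the complex case.

\begin{lem}\label{lem:energy}
Let $u,v,w\in OPSH(\Omega)\cap C(\Omega)$ with $f:=v-u\ge0$ and $-1\le w\le0$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\supp f$, and put $E(u):=\int\chi u\MA(u)$. Then
\[
\int f^3\MA(w)\le6\big(E(v)-E(u)\big).
\]
\end{lem}

\begin{proof}
By Theorem A we may assume that $u,v,w$ are smooth. For $k=2,3$, the chain rule gives
\[
\Hess(f^k)+kf^{k-1}\Hess(u)=kf^{k-1}\Hess(v)+k(k-1)f^{k-2}Q(\nabla f).
\]
So for smooth $OPSH$ functions $g$ we have $D(f^k,g)\ge-kf^{k-1}D(u,g)$ by \eqref{eq:positive}. By Lemma \ref{lem:parts},
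\[
\int f^kD(w,g)=\int wD(f^k,g)\le k\int f^{k-1}D(u,g).
\]
Taking $(k,g)=(3,w)$ and then $(k,g)=(2,u)$, we get $\int f^3D(w,w)\le6\int fD(u,u)$. Finally, by Lemma \ref{lem:parts} again,
\begin{align*}
E(v)-E(u)&=\int fD(v,v)+\int\chi u\,D(f,u+v)\\
&=\int f\big(D(v,v)+D(u,u+v)\big)\ge\int fD(u,u).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:capacities}
If $\Omega$ is hyperconvex and $U\subset\Omega$ is open, then $C(U)\le\capa(U)$.
\end{lem}

\begin{proof}
Let $K\subset U$ be compact. Choose $g\in C_c(U)$ with $-1\le g\le0$ and $g=-1$ on $K$, and rescale $\varrho$ so that $\varrho\le g$. Let $w$ be the supremum of the family $\mathscr F=\{v\in OPSH(\Omega);\ v\le g\}$. Then $\max\{\varrho,-1\}\le w\le g$.

Continuity of $w$ follows by Walsh's translation argument \cite{Wal}. Given $\varepsilon>0$, put $G=\{\varrho<-\varepsilon/2\}$. Let $|h|$ be so small that $G+h\subset\Omega$ and $g(\cdot+h)\le g+\varepsilon$. For $v\in\mathscr F$, the function $\max\{v(\cdot+h)-\varepsilon,\varrho\}$ on $G$ equals $\varrho$ where $\varrho>-\varepsilon$. So it extends by $\varrho$ to a member of $\mathscr F$. Hence $w(\cdot+h)\le w+\varepsilon$ on $G$. It follows that $w$ is continuous, and thus $OPSH$.

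Let $B\Subset\Omega\setminus\supp g$ be a ball. The Perron-Bremermann function of $w|_{\partial B}$ lies between $w$ and $0$, and gluing it to $w$ gives a member of $\mathscr F$. So it equals $w$ on $B$, and $\MA(w)=0$ on $B$ by Corollary \ref{cor:continuous}. Since $w$ is admissible in the definitions of both $C(K)$ and $\capa(U)$,
\[
C(K)\le\int_\Omega\MA(w)=\int_{U}\MA(w)\le\capa(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
By Lemma \ref{lem:capacities} it suffices to treat $\capa$, which is clearly countably subadditive. So it is enough to take a ball $B=B(a,r)\Subset\Omega$ and to make $u$ continuous on $B'=B(a,r/2)$ by removing an open set of capacity less than $\varepsilon$.

After subtracting a constant, we have $-M\le u\le-1$ near $\overline B$ for some $M$. Choose $A$ so large that $\psi:=A(|x-a|^2-r^2)<-M$ on $B'$. Take small $\delta_j\downarrow0$, and put $v_j:=\max\{u_{\delta_j},\psi\}$ on $B$. These continuous $OPSH$ functions decrease to $v:=\max\{u,\psi\}$, which equals $u$ on $B'$. They satisfy $-M\le v_j\le0$, and they all equal $\psi$ outside the compact set $\{\psi\le-1\}\subset B$.

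Fix $0\le\chi\in C_c^\infty(B)$ equal to $1$ near this compact set. By Lemma \ref{lem:energy} with $w=0$, the numbers $E(v_j)$ decrease. By Corollary \ref{cor:mass}, they are bounded below by $-M\int\chi\MA(v_1)$. So they have a finite limit $E_\infty$. Apply Lemma \ref{lem:energy} to $v_k\le v_j$ and let $k\to\infty$. For every $w$ in the definition of $\capa$, monotone convergence gives $\int_B(v_j-v)^3\MA(w)\le6(E(v_j)-E_\infty)$. Therefore, for each $n$,
\[
\capa\big(\{v_j-v>1/n\}\big)\le6n^3\big(E(v_j)-E_\infty\big)\longrightarrow0\qquad\text{as } j\to\infty .
\]
These sets are open because $v$ is upper semicontinuous. Choose $j_n$ so that $U_n=\{v_{j_n}-v>1/n\}$ has capacity less than $2^{-n}\varepsilon$. Then $U=\bigcup_{n\ge1}U_n$ has capacity less than $\varepsilon$, and $v_{j_n}\to u$ uniformly on $B'\setminus U$.
\end{proof}

\end{document}
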